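\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cs}{C_{\mathrm{sum}}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\mb}{\mathbf}
\newcommand{\mcal}{\mathcal}

\title{Two-Way Assisted Capacity of the Pure-Loss Bosonic Multiple Access Channel at High Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $K$ senders that reach one receiver through a passive optical combiner. Each sender wants entanglement or a private key with the receiver. Public communication and input energy are unlimited. Let $\eta_1$ be the largest transmissivity and $\eta$ the sum of all transmissivities. We show that the sum capacity lies between $-\ln(1-\eta_1)$ and $\ln(1+\eta_1/(1-\eta))$. At high loss it is therefore asymptotically that of the best single sender, uniformly in $K$. For equal senders, time division asymptotically achieves the whole capacity region, and the cut-set bound is loose by a factor $K$. For senders of very different strengths, a layered scheme with coherent interference cancellation asymptotically achieves the region. For a receiver with $L$ modes, we find the high-loss sum capacity to within a factor $1+\ln L$.
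\end{abstract}

\section{Introduction}
A pure-loss optical link of transmissivity $\eta$, assisted by two-way classical communication, yields exactly $-\ln(1-\eta)$ nats of entanglement or secret key per use \cite{PGBL,PLOB,WTB}. In an access network, many users share such a link through a passive combiner. This architecture has been demonstrated for quantum key distribution, with the users taking turns \cite{Frohlich}. A balanced combiner leaves each of $K$ users a transmissivity $\eta/K$, so taking turns gives a \emph{total} rate of only about $\eta/K$. Takeoka, Seshadreesan and Wilde \cite{TSW} asked whether the limit set by time sharing is fundamental. They showed that it is not when light travels the other way: the broadcast channel has sum capacity $-\ln(1-\eta)$ for every $K$. To our knowledge, the question has remained open for the multiple access channel (MAC).

In this paper we consider the pure-loss MAC
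\begin{align}\label{eq_model}
b=\sum_{k=1}^K\sqrt{\eta_k}\,a_k+\sqrt{1-\eta}\,v,\qquad \eta:=\sum_{k=1}^K\eta_k<1 .
\end{align}
Here $a_k$ is the input mode of sender $k$, $b$ is the received mode, and $v$ is in the vacuum state. We order the senders so that $\eta_1\ge\dots\ge\eta_K>0$. The $K+1$ parties start without entanglement and use the channel $n$ times, with no energy constraint. Before, between and after these uses they may perform any local operations and classical communication (LOCC).

At the end, sender $k$ and the receiver each hold a key register of dimension $M_k$. The protocol has error $\epsilon$ if, for every $k$, the joint state of these two laboratories is within trace distance $\epsilon$ of a \emph{private state} \cite{HHHO}
\begin{align}\label{eq_private}
U(\Phi\otimes\xi)U^\dagger,\qquad U=\sum_{i,j}|ij\rangle\langle ij|\otimes U_{ij}.
\end{align}
Here $\Phi$ is maximally entangled on the key registers, $\xi$ is any state of the rest of the two laboratories, and the $U_{ij}$ are unitary. This says that key $k$ is secret from everyone else, including the other senders. The capacity region $\mcal{C}$ is the closure of the set of rate tuples $R_k=\frac1n\ln M_k$ achievable with $\epsilon\to0$, and $\Cs$ is its largest sum rate. All our schemes produce maximally entangled states. Hence every result holds equally for keys, for entanglement and, by teleportation, for qubits.

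Quantum MACs have been studied for several other tasks. These include classical communication over bosonic channels without \cite{YenShapiro} and with \cite{Shi} entanglement assistance, and unassisted quantum communication \cite{YHD}. With two-way assistance, Laurenza and Pirandola \cite{LP} bound the rates by the relative entropy of entanglement of the Choi state. Das \emph{et al.} \cite{Das} bound conference key rates of general multiterminal channels by divergences to fully separable or biseparable states. As far as we know, the best outer bound that these methods and those of \cite{TSW} give for \eqref{eq_model} is the cut-set bound
\begin{align}\label{eq_cutset}
\sum_{k\in\mcal{S}}R_k\le\ln\Big(1+\frac{\sum_{k\in\mcal{S}}\eta_k}{1-\eta}\Big)\quad\text{for all }\mcal{S}.
\end{align}
This region is exactly the capacity region of the broadcast channel with the same transmissivities \cite{TSW}. For equal senders it exceeds time division by a factor of at least $K$.

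\subsection*{Main Contribution}
We show that the sum of transmissivities in the numerator of \eqref{eq_cutset} can be replaced by their \emph{maximum}. This determines the sum capacity to within a factor $1/(1-\eta)$, for any number of senders. In particular, for equal senders at high loss, the time-sharing limit is fundamental. For example, take $32$ equal senders and $\eta=0.1$. The cut-set bound leaves room for a gain of a factor $33$ over time division. We show that no protocol gains more than $11\%$.

For the outer bound, we compare the channel with a noisier one, as in the max-relative entropy method of \cite{CMH,Das}, and we use the privacy test of \cite{HHHO,WTB}. The new point is that the noisier channel need not break the entanglement between the receiver and the senders as a group. It is enough that it breaks entanglement at each input \emph{separately}, and the same small amount of noise does this for all inputs. Applying the $K$ privacy tests in sequence then bounds the sum of the rates, while the noise is paid for only once.

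For achievability, we pass the received mode through the senders, from the strongest to the weakest, by state merging \cite{HOW}. In each layer one sender gains entanglement and coherently removes its own signal from the mode. This meets the outer bound asymptotically when the transmissivities are well separated. For arbitrary transmissivities, with $\eta$ bounded away from $1$, it comes within a doubly logarithmic factor. Section~\ref{sec_multi} extends the sum capacity result to receivers with several modes.

\subsection*{Notations}
Rates and entropies are in nats. $H(\cdot)$ is the von Neumann entropy, and trace distance means half the trace norm of the difference. The function $g(x)=(1+x)\ln(1+x)-x\ln x$ is the largest entropy of a mode with mean photon number $x$. We write $\vac$ for a linear combination of annihilation operators of vacuum modes, and $\preceq$ for the positive semidefinite order. A two-mode squeezed vacuum (TMSV) with mean photon number $N$ is the state $\sqrt{1-\theta}\sum_m\theta^{m/2}|m,m\rangle$, where $\theta:=N/(N+1)$.

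\section{Single-Mode Receiver}\label{sec_single}
We first state the outer bound, the achievable rates, and the resulting capacity statements. We then describe the layered scheme.

\subsection{Main Result}

\begin{lemma}[Outer Bound]\label{lem_outer}
Every $(R_1,\dots,R_K)\in\mcal{C}$ satisfies
\begin{align}\label{eq_outer}
\sum_{j\ge k}R_j\le C_k:=\ln\Big(1+\frac{\eta_k}{1-\eta}\Big),\quad k=1,\dots,K.
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app_converse}.
\end{proof}

Let $\mcal{O}$ be the set of nonnegative tuples that satisfy \eqref{eq_outer}. Put $s_k:=\sum_{j>k}\eta_j$. For $N>0$ define
\begin{align*}
d_k:=1-\theta\sum_{j<k}\eta_j,\qquad \tau_k:=\frac{\eta_k}{d_k},\qquad \nu_k:=\frac{Ns_k}{d_{k+1}},
\end{align*}
and
\begin{align}\label{eq_E}
E_k:=g(N)-g\big((1-\tau_k)N+\theta\tau_k\nu_k\big)-g(\nu_k).
\end{align}

\begin{lemma}[Achievable Rates]\label{lem_inner}
Suppose that all $E_k$ are positive. Then every nonnegative tuple with
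\begin{align}\label{eq_inner}
\sum_{j\ge k}R_j\le E_k,\quad k=1,\dots,K,
\end{align}
lies in $\mcal{C}$.
\end{lemma}
\begin{proof}
See Section~\ref{subsec_layers}.
\end{proof}

The lemma also applies to any subset of the senders, since the others can send vacuum. With only sender $k$ active and $N\to\infty$, it gives the known rate $-\ln(1-\eta_k)$ of \cite{PGBL}.

\begin{theorem}[Sum Capacity]\label{thm_sum}
For every $K$,
\begin{align}\label{eq_sum}
-\ln(1-\eta_1)\le\Cs\le\ln\Big(1+\frac{\eta_1}{1-\eta}\Big).
\end{align}
The two sides differ by a factor of at most $(1-\eta_1)/(1-\eta)$. Hence $\Cs=\eta_1(1+O(\eta))$ as $\eta\to0$, uniformly in $K$. If all $\eta_k$ are equal, time division achieves the whole capacity region to within the same factor.
\end{theorem}

\begin{theorem}[Capacity Region]\label{thm_region}
\hfill
\begin{enumerate}
\item[(a)] Fix $\eta_0<1$. Along any sequence of channels with $\eta\le\eta_0$ and $\max_k g(s_k)/\eta_k\to0$,
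\begin{align*}
(1-o(1))\,\mcal{O}\subseteq\mcal{C}\subseteq\mcal{O}.
\end{align*}
\item[(b)] For every channel, $\frac{1-\eta}{\kappa}\,\mcal{O}\subseteq\mcal{C}\subseteq\mcal{O}$, where
\begin{align*}
\kappa&=\min\{K,\ 1+\ln(\eta_1/\eta_K),\ 10m\},\\
m&=1+\big\lceil\log_2\big(33\ln(e/\eta_K)\big)\big\rceil .
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
Both theorems follow by comparing Lemmas~\ref{lem_outer} and \ref{lem_inner}. The calculations are in Appendix~\ref{app_gap}.
\end{proof}

\subsection{Achievability}\label{subsec_layers}
We use the state merging theorem \cite{HOW} in the following form. Two parties hold finite-dimensional systems $y$ and $r$, respectively, in $n$ copies of a state, and $0<E<H(r)-H(ry)$. Then LOCC can move all copies of $y$ to the holder of $r$ and also create $nE$ nats of maximal entanglement between the two parties. The joint state of $y$, $r$ and any other systems is preserved, and the error vanishes as $n\to\infty$. Merging from receivers to a sender is also the method of \cite{TSW}. The next claim allows us to apply it several times in a row to bosonic modes.

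\begin{claim}\label{claim_merge}
Let $\omega$ be a state of finitely many modes, including $y$ and $r$, with finite mean photon number. Let $0<E<H(r)_\omega-H(ry)_\omega$. For every $\delta>0$ there is $\delta'>0$ with the following property. If $\|\omega'-\omega\|_1\le\delta'$, then LOCC turns $\omega'^{\otimes n}$ into $\omega''^{\otimes n}$ and $nE$ nats of maximal entanglement, with vanishing error. Here $\|\omega''-\omega\|_1\le\delta$, and the copies of $y$ have moved to the holder of $r$.
\end{claim}
\begin{proof}
See Appendix~\ref{app_merge}.
\end{proof}

Our schemes have finitely many merging steps. Between these steps they apply the same channel to each copy, which cannot increase trace distance. We can therefore choose the tolerances in Claim~\ref{claim_merge} from the last step backwards, and compute all rates as if merging were exact. We describe the scheme for one copy.

\smallskip\noindent\emph{Transmission}

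Sender $k$ prepares a TMSV with mean photon number $N$ on modes $(r_k,a_k)$. It keeps $r_k$ and transmits $a_k$. The TMSV is annihilated by
\begin{align}\label{eq_null}
u_k:=\big(a_k-\sqrt\theta\,r_k^\dagger\big)/\sqrt{1-\theta},
\end{align}
and $[u_k,u_k^\dagger]=1$. Thus $u_k$ is a vacuum mode.

\smallskip\noindent\emph{Layer $k$, for $k=1,\dots,K$}

Call the receiver party $0$ and sender $k$ party $k$. At the start of layer $k$, party $k-1$ holds a mode
\begin{align}\label{eq_invariant}
y_k=\sum_{j\ge k}\sqrt{\eta_j/d_k}\;a_j+\vac,
\end{align}
where the vacuum modes are independent of the pairs $(r_j,a_j)$ with $j\ge k$. This holds for $k=1$ with $y_1=b$.

\emph{1) Merging:} Party $k-1$ merges $y_k$ to party $k$. They gain entanglement at any rate below $H(r_k)-H(r_ky_k)$.

\emph{2) Cancellation:} Party $k$ now holds $r_k$ and $y_k$. Put $G=1/(1-\theta\tau_k)=d_k/d_{k+1}$. Party $k$ applies the two-mode squeezing unitary
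\begin{align*}
y_{k+1}&=\sqrt G\,\big(y_k-\sqrt{\theta\tau_k}\,r_k^\dagger\big),\\
r_k'&=\sqrt G\,\big(r_k-\sqrt{\theta\tau_k}\,y_k^\dagger\big).
\end{align*}
The coefficient of $a_k$ in $y_k$ is $\sqrt{\tau_k}$. So \eqref{eq_null} and \eqref{eq_invariant} give
\begin{align*}
y_{k+1}=\sqrt{G\tau_k(1-\theta)}\,u_k+\sum_{j>k}\sqrt{\eta_j/d_{k+1}}\;a_j+\vac .
\end{align*}
Since $u_k$ is a vacuum mode, this is \eqref{eq_invariant} for $k+1$. The signal of sender $k$ has been removed without adding noise. Shi and Zhuang \cite{ShiZhuang} use the same squeezing identity to raise the efficiency of a transducer.

\emph{3) Rate:} The mean photon number of $y_{k+1}$ is $\nu_k$, and that of $y_k$ is $\tau_kN+(1-\theta\tau_k)\nu_k$. Two-mode squeezing conserves the difference of the two photon numbers. Hence $r_k'$ has mean photon number
\begin{align*}
N-\tau_kN-(1-\theta\tau_k)\nu_k+\nu_k=(1-\tau_k)N+\theta\tau_k\nu_k .
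\end{align*}
Now $H(r_k)=g(N)$ and
\begin{align*}
H(r_ky_k)=H(r_k'y_{k+1})\le H(r_k')+H(y_{k+1}).
\end{align*}
Bounding the last two entropies by $g$ gives $H(r_k)-H(r_ky_k)\ge E_k$.

\smallskip\noindent\emph{Swapping}

The parties now form a chain $0,1,\dots,K$. Link $k$ joins parties $k-1$ and $k$ and carries entanglement at any rate below $E_k$. By entanglement swapping, one unit from each of links $1,\dots,j$ becomes one unit between sender $j$ and the receiver. Link $k$ is then used at rate $\sum_{j\ge k}R_j$. This proves Lemma~\ref{lem_inner}.

\begin{remark}
Time division is not optimal for unequal senders. In the setting of Theorem~\ref{thm_region}(a), all senders simultaneously obtain $(1-o(1))C_k$. Time division falls short of this by a factor of at least $(1-o(1))K$.
\end{remark}

\begin{remark}
The denominator $1-\eta$ in \eqref{eq_outer} is needed. Take $K=2$, fix $\eta_1$, and let $\eta_2\to0$. By Theorem~\ref{thm_region}(a), the weak sender obtains $(1-o(1))\eta_2/(1-\eta_1)$. This is more than it can get when the strong sender is silent.
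\end{remark}

\section{Multimode Receiver}\label{sec_multi}
We now let the receiver collect $L$ modes from an arbitrary lossy interferometer:
\begin{align}\label{eq_mimo}
\mb{b}=\mb{H}\mb{a}+\mb{D}^{1/2}\mb{v},\qquad \mb{D}:=\mb{I}-\mb{H}\mb{H}^\dagger .
\end{align}
Here $\mb{H}$ is a nonzero $L\times K$ complex matrix with columns $\mb{h}_k$, the modes $\mb{v}$ are vacuum, and $\eta:=\|\mb{H}\|^2<1$ in operator norm. For $L=1$ this is \eqref{eq_model}.

\subsection{Main Result}

\begin{lemma}[Multimode Outer Bound]\label{lem_outerL}
Let $\mcal{S}$ be a nonempty set of senders, and let $\mb{V}$ satisfy $\mb{h}_k\mb{h}_k^\dagger\preceq\mb{V}$ for each $k\in\mcal{S}$. Then every tuple in $\mcal{C}$ satisfies
\begin{align}\label{eq_outerL}
\sum_{k\in\mcal{S}}R_k\le\ln\det\big(\mb{I}+\mb{D}^{-1}\mb{V}\big).
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{app_converse}.
\end{proof}

The cut-set bound is the special case $\mb{V}=\sum_{k\in\mcal{S}}\mb{h}_k\mb{h}_k^\dagger$.

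\begin{lemma}[Multimode Achievable Rates]\label{lem_innerL}
Let $\mb{h}_{k_1},\dots,\mb{h}_{k_q}$ be linearly independent. Let $t_i$ be the squared distance from $\mb{h}_{k_i}$ to the span of $\mb{h}_{k_1},\dots,\mb{h}_{k_{i-1}}$. Then the tuple with $R_{k_i}=-\ln(1-t_i)$, and all other rates zero, lies in $\mcal{C}$.
\end{lemma}
\begin{proof}
See Section~\ref{subsec_zf}.
\end{proof}

Define
\begin{align}\label{eq_Gamma}
\Gamma:=\min\big\{\Tr\mb{V}:\ \mb{h}_k\mb{h}_k^\dagger\preceq\mb{V}\text{ for all }k\big\}.
\end{align}
The duality theorem of minimum-error state discrimination \cite{YKL} states that
\begin{align}\label{eq_dual}
\Gamma=\max\Big\{\sum_k\mb{h}_k^\dagger\mb{P}_k\mb{h}_k:\ \mb{P}_k\succeq0,\ \sum_k\mb{P}_k=\mb{I}\Big\}.
\end{align}
Thus, if a uniformly random sender emits one photon, $\Gamma/K$ is the best probability that the receiver detects it and names its sender.

\begin{theorem}[Multimode Sum Capacity]\label{thm_multi}
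For every $K$ and $\mb{H}$,
\begin{align*}
\frac{\Gamma}{1+\ln L}\le\Cs\le\frac{\Gamma}{1-\eta}\le\frac{L\max_k\|\mb{h}_k\|^2}{1-\eta}.
\end{align*}
\end{theorem}
\begin{proof}
See Appendix~\ref{app_gap}.
\end{proof}

\subsection{Achievability}\label{subsec_zf}
\noindent\emph{Transmission}

Senders $k_1,\dots,k_q$ use TMSV states as before, and the others send vacuum. Let $\mb{e}_1,\dots,\mb{e}_q$ be the Gram--Schmidt vectors of $\mb{h}_{k_1},\dots,\mb{h}_{k_q}$. With a passive unitary, the receiver forms the modes $y_i=\mb{e}_i^\dagger\mb{b}$. Apart from vacuum, $y_i$ contains only the inputs $a_{k_j}$ with $j\ge i$. The coefficient of $a_{k_i}$ has squared modulus $t_i$.

\smallskip\noindent\emph{Layer $i$, for $i=q,\dots,1$}

At the start of layer $i$, the modes $(r_{k_l},y_l)_{l\le i}$ are in the state they would have if senders $k_{i+1},\dots,k_q$ had sent vacuum. This is trivially true for $i=q$.

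\emph{1) Merging:} The pair $(r_{k_i},y_i)$ is a TMSV after a pure-loss channel of transmissivity $t_i$. The receiver merges $y_i$ to sender $k_i$. By the calculation of Section~\ref{subsec_layers} with $K=1$, they gain entanglement at any rate below $g(N)-g((1-t_i)N)$.

\emph{2) Cancellation:} Merging has preserved the joint state of all modes. Sender $k_i$ now measures $r_{k_i}$ by heterodyne detection and announces the outcome. This measurement commutes with the channel. Had it been made before transmission, it would have left $a_{k_i}$ in a coherent state whose amplitude $\alpha$ is determined by the outcome. The receiver displaces each $y_l$ with $l<i$ by $-\alpha\,\mb{e}_l^\dagger\mb{h}_{k_i}$. The remaining modes are then as if sender $k_i$ had sent vacuum.

Letting $N\to\infty$ proves Lemma~\ref{lem_innerL}.

\begin{remark}
Several questions remain open. We have not found the exact capacity at fixed nonzero loss, and our outer bound diverges as $\eta\to1$. For comparable but unequal transmissivities, the high-loss sum capacity is determined, but the rest of the region is known only up to the factor in Theorem~\ref{thm_region}(b). We do not know whether the factor $1+\ln L$ in Theorem~\ref{thm_multi} can be removed. Finally, the converse uses the requirement, also made in \cite{TSW}, that each key is secret from the other users. It does not cover keys that need only be secret from an outside eavesdropper.
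\end{remark}

\appendices
\section{Converse Proofs}\label{app_converse}
\subsection{A Bound for General Multiple Access Channels}
Say that a MAC \emph{breaks entanglement at input $k$} if it can be implemented by measuring input $k$ and then applying a channel to the outcome and the other inputs. The implementation may be different for different $k$.

\begin{claim}\label{claim_general}
Let $\mcal{N}$, $\mcal{N}'$ and $\mcal{M}$ be MACs with
\begin{align}\label{eq_mix}
\mcal{M}=\lambda^{-1}\mcal{N}+(1-\lambda^{-1})\mcal{N}',\qquad\lambda\ge1 .
\end{align}
Suppose that $\mcal{M}$ breaks entanglement at input $k$ for each $k\in\mcal{S}$. Then every protocol with $n$ uses of $\mcal{N}$ and error $\epsilon<|\mcal{S}|^{-2}$ satisfies
\begin{align}\label{eq_finite}
\sum_{k\in\mcal{S}}\ln M_k\le n\ln\lambda-2\ln\big(1-|\mcal{S}|\sqrt\epsilon\big).
\end{align}
\end{claim}
\begin{proof}
Relabel the senders so that $\mcal{S}=\{1,\dots,s\}$. Let $\rho$ be the final state of all $K+1$ laboratories. Let $\sigma$ be the final state when the same protocol is run over $\mcal{M}$.

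\emph{1) Two properties of $\sigma$.} Expand each of the $n$ channel uses by \eqref{eq_mix}. The term in which every use is $\mcal{N}$ equals $\lambda^{-n}\rho$, and all other terms are positive. Hence
\begin{align}\label{eq_dom}
\rho\preceq\lambda^n\sigma .
\end{align}

Now fix $k\in\mcal{S}$, and regard all parties other than sender $k$ as one laboratory. A use of $\mcal{M}$ can be simulated by LOCC between the two sides: sender $k$ measures its input and announces the outcome, and the other side does the rest. So $\sigma$ is separable between sender $k$ and everyone else. That is, it lies in the closed convex cone generated by product states across this cut. This holds for every $k\in\mcal{S}$, with the same state $\sigma$.

\emph{2) One privacy test.} Let $U$ be the unitary in \eqref{eq_private} for key $k$, and put $\Pi_k=U(\Phi\otimes I)U^\dagger$. This projector acts only on the laboratories of sender $k$ and the receiver. It accepts the private state with certainty, so
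\begin{align}\label{eq_accept}
\Tr\Pi_k\rho\ge1-\epsilon .
\end{align}
Let $\omega$ be a positive trace-class operator that is separable between sender $k$ and everyone else. Then \cite{HHHO,WTB}
\begin{align}\label{eq_test}
\Tr\Pi_k\omega\le\Tr\omega/M_k .
\end{align}
To see this, it suffices to consider a product vector $\psi=(\sum_i|i\rangle\otimes\alpha_i)\otimes(\sum_j|j\rangle\otimes\beta_j)$, where $|i\rangle$ and $|j\rangle$ are states of the key registers. By the triangle and Cauchy--Schwarz inequalities,
\begin{align*}
\sqrt{M_k}\,\|\Pi_k\psi\|&=\Big\|\sum_iU_{ii}^\dagger(\alpha_i\otimes\beta_i)\Big\|\\
&\le\sum_i\|\alpha_i\|\|\beta_i\|\le\|\psi\| .
\end{align*}

\emph{3) All tests applied to $\sigma$.} Put $T_0=I$ and $T_k=\Pi_k\cdots\Pi_1$. The projectors need not commute. The operator $T_{k-1}$ does not act on the laboratory of sender $k$. Therefore $T_{k-1}\sigma T_{k-1}^\dagger$ is still separable between sender $k$ and everyone else. By \eqref{eq_test},
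\begin{align*}
\Tr T_k\sigma T_k^\dagger\le M_k^{-1}\Tr T_{k-1}\sigma T_{k-1}^\dagger .
\end{align*}
Iterating and using \eqref{eq_dom} gives
\begin{align}\label{eq_upper}
\Tr T_s\rho T_s^\dagger\le\lambda^n\Big/\prod_{k=1}^sM_k .
\end{align}

\emph{4) All tests applied to $\rho$.} Let $\phi$ purify $\rho$. We have the telescoping identity
\begin{align*}
\phi-T_s\phi=\sum_{k=1}^s\Pi_s\cdots\Pi_{k+1}(I-\Pi_k)\phi .
\end{align*}
By \eqref{eq_accept}, each term has norm at most $\sqrt\epsilon$. Hence $\Tr T_s\rho T_s^\dagger=\|T_s\phi\|^2\ge(1-s\sqrt\epsilon)^2$. Together with \eqref{eq_upper}, this proves \eqref{eq_finite}.
\end{proof}

\begin{remark}
Suppose that the target is a tensor product of private states on disjoint systems, as in \cite{TSW}. Then the $\Pi_k$ commute, and $T_s$ is a projector that accepts the target with certainty. The fidelity with the target is then at most the right side of \eqref{eq_upper}. Under this criterion our outer bounds are exponential strong converses.
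\end{remark}

\subsection{Proof of Lemmas \ref{lem_outer} and \ref{lem_outerL}}
Let $\mcal{N}$ be the channel \eqref{eq_mimo}. Let $\mcal{M}$ be $\mcal{N}$ followed by a random displacement $\mb{z}\sim\mcal{CN}(0,\mb{V})$ of the output, where $\mcal{CN}$ denotes the circularly symmetric complex Gaussian law. We check the two hypotheses of Claim~\ref{claim_general}.

\emph{1) The decomposition \eqref{eq_mix}.} Displacing the output by $\mb{z}$ is the same as displacing $\mb{v}$ by $\mb{D}^{-1/2}\mb{z}$. So $\mcal{M}$ is the interferometer \eqref{eq_mimo} with $\mb{v}$ in a Gaussian mixture $\chi$ of coherent states, of covariance $\mb{D}^{-1/2}\mb{V}\mb{D}^{-1/2}$. Let $w_1,\dots,w_L$ be the eigenvalues of this matrix. Up to a passive unitary, which fixes the vacuum, $\chi$ is a product of thermal states with mean photon numbers $w_i$. The vacuum is therefore an eigenvector of $\chi$ with eigenvalue $1/\lambda$, where
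\begin{align*}
\lambda=\prod_i(1+w_i)=\det\big(\mb{I}+\mb{D}^{-1}\mb{V}\big).
\end{align*}
Thus $\chi=\lambda^{-1}|0\rangle\langle0|+(1-\lambda^{-1})\chi'$ for a state $\chi'$. This gives \eqref{eq_mix}, with $\mcal{N}'$ the same interferometer fed by $\chi'$.

\emph{2) Entanglement breaking at each input.} Fix $k\in\mcal{S}$. Since $\mb{V}-\mb{h}_k\mb{h}_k^\dagger\succeq0$, we can write $\mb{z}=\mb{h}_k\zeta+\mb{z}'$, with independent $\zeta\sim\mcal{CN}(0,1)$ and $\mb{z}'\sim\mcal{CN}(0,\mb{V}-\mb{h}_k\mb{h}_k^\dagger)$. Displacing the output by $\mb{h}_k\zeta$ is the same as displacing input $k$ by $\zeta$. A random displacement by $\zeta\sim\mcal{CN}(0,1)$ is the measure-and-prepare channel
\begin{align*}
\omega\mapsto\frac1\pi\int\langle\alpha|\omega|\alpha\rangle\,|\alpha\rangle\langle\alpha|\,d^2\alpha .
\end{align*}
Indeed, the two channels agree on coherent states, whose span is dense in the trace class. So $\mcal{M}$ breaks entanglement at input $k$.

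Divide \eqref{eq_finite} by $n$ and let $n\to\infty$ and $\epsilon\to0$. This proves Lemma~\ref{lem_outerL}. Lemma~\ref{lem_outer} is the case $L=1$, $\mcal{S}=\{k,\dots,K\}$ and $\mb{V}=\eta_k$.

\section{Gap Analysis}\label{app_gap}
\subsection{Proof of Theorem \ref{thm_sum}}
The upper bound is \eqref{eq_outer} with $k=1$. The lower bound is achieved by sender $1$ alone, and it equals $\ln(1+\eta_1/(1-\eta_1))$. The bound on the ratio follows from $\ln(1+cx)\le c\ln(1+x)$ for $c\ge1$ and $x\ge0$. For equal senders, time division achieves every nonnegative tuple whose sum is at most the left side of \eqref{eq_sum}.

\subsection{Proof of Theorem \ref{thm_region}}
We first simplify \eqref{eq_E}. Since $g'(t)=\ln(1+1/t)\ge1/(1+t)$,
\begin{align*}
g(N)-g((1-x)N)\ge-\ln(1-\theta x),\qquad0\le x\le1 .
\end{align*}
Also $(1-\tau_k)N+\theta\tau_k\nu_k\le(1-(1-\nu_k)\tau_k)N$, because $\theta\le N$. Hence, whenever $\nu_k\le1$,
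\begin{align}\label{eq_Elower}
E_k\ge-\ln\big(1-\theta(1-\nu_k)\tau_k\big)-g(\nu_k).
\end{align}

\smallskip\noindent\emph{Part (a).}
Put $\tau_k^*=\eta_k/(1-\eta+\eta_k)$. Then $C_k=-\ln(1-\tau_k^*)$ and $\eta_k\le\tau_k^*\le\min\{C_k,\eta_0\}$.

Fix $N\ge1$ and let $c=N/(1-\eta_0)$. Since $d_{k+1}\ge1-\eta_0$, we have $\nu_k\le cs_k$. Concavity of $g$ gives $g(\nu_k)\le c\,g(s_k)$ and $s_k\le g(s_k)$. So $s_k$, $\nu_k$ and $g(\nu_k)/\eta_k$ tend to zero along the sequence, uniformly in $k$. Moreover,
\begin{align*}
d_k=1-\theta(\eta-\eta_k-s_k)\le(1-\eta+\eta_k)+s_k+(1-\theta),
\end{align*}
and therefore
\begin{align*}
\tau_k\ge\tau_k^*\Big(1+\frac{s_k+1-\theta}{1-\eta_0}\Big)^{-1}.
\end{align*}
Given $\delta>0$, choose $N$ large. Far enough along the sequence, every $k$ then satisfies $\theta(1-\nu_k)\tau_k\ge(1-\delta)\tau_k^*$ and $g(\nu_k)\le\delta\eta_k$. By \eqref{eq_Elower},
\begin{align*}
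C_k-E_k\le\ln\Big(1+\frac{\delta\tau_k^*}{1-\tau_k^*}\Big)+\delta\eta_k\le\frac{2\delta}{1-\eta_0}\,C_k .
\end{align*}
Since $\delta$ is arbitrary, comparing \eqref{eq_outer} with \eqref{eq_inner} proves (a).

\smallskip\noindent\emph{Part (b).}
Let $(R_1,\dots,R_K)\in\mcal{O}$ and $S_k=\sum_{j\ge k}R_j$. Then $S_k\le\eta_k/(1-\eta)$.

\emph{1) Time division.} This achieves every nonnegative tuple $R'$ with $\sum_kR_k'/\eta_k\le1$. Summation by parts gives
\begin{align*}
\sum_k\frac{R_k}{\eta_k}&=\frac{S_1}{\eta_1}+\sum_{k\ge2}S_k\Big(\frac1{\eta_k}-\frac1{\eta_{k-1}}\Big)\\
&\le\frac1{1-\eta}\Big[1+\sum_{k\ge2}\Big(1-\frac{\eta_k}{\eta_{k-1}}\Big)\Big].
\end{align*}
Each term of the last sum is at most $\min\{1,\ln(\eta_{k-1}/\eta_k)\}$. This gives the first two choices of $\kappa$.

\emph{2) Layering.} Let $\ell=\ln(e/\eta_K)\ge1$. Then $2^{m-1}\ge1+32\ell$ and $m\ge7$. For $i\ge0$, put sender $k$ in class $i$ if $2^{-i-1}<\eta_k\le2^{-i}$. The total rate $B_i$ of class $i$ is at most $2^{-i}/(1-\eta)$.

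Choose a residue modulo $m$ uniformly at random. From each class $i$ with that residue and with $B_i>0$, choose one sender, taking $k$ with probability $R_k/B_i$. Apply Lemma~\ref{lem_inner} with $N=1$ to the chosen senders. Below, $s_k$, $d_k$, $\tau_k$, $\nu_k$ and $E_k$ refer to this subset.

Consecutive chosen transmissivities differ by a factor of at least $2^{m-1}$. So $s_k\le\eta_k/(32\ell)$. Since $d_{k+1}\ge1/2$, we get $\nu_k\le\eta_k/(16\ell)\le1/16$. The bound $g(x)\le x(1+\ln(1+1/x))$ now gives
\begin{align*}
g(\nu_k)\le\eta_k\,\frac{\ell+\ln(17\ell)}{16\ell}\le\eta_k\,\frac{1+\ln17}{16}<0.24\,\eta_k .
\end{align*}
By \eqref{eq_Elower} and $\tau_k\ge\eta_k$,
\begin{align*}
E_k\ge(15/32-0.24)\,\eta_k>0.22\,\eta_k .
\end{align*}

Give the chosen sender $k$ of class $i$ the rate $2^{-i}/10$. The rates of this sender and of all weaker chosen senders add up to at most
\begin{align*}
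\frac{2^{-i}}{10(1-2^{-m})}<0.11\cdot2^{-i}<E_k .
\end{align*}
So these rates are achievable. Time sharing over the random choices gives each sender $k$ in a class $i$ with $B_i>0$ the rate
\begin{align*}
\frac1m\cdot\frac{R_k}{B_i}\cdot\frac{2^{-i}}{10}\ge\frac{1-\eta}{10m}\,R_k .
\end{align*}
This gives the third choice of $\kappa$.

\subsection{Proof of Theorem \ref{thm_multi}}
\emph{1) Upper bound.} Apply Lemma~\ref{lem_outerL} to all senders, with a minimizer $\mb{V}$ of \eqref{eq_Gamma}. Since $\mb{D}\succeq(1-\eta)\mb{I}$,
\begin{align*}
\Cs\le\Tr\mb{D}^{-1}\mb{V}\le\Gamma/(1-\eta).
\end{align*}
The matrix $\max_k\|\mb{h}_k\|^2\,\mb{I}$ is feasible in \eqref{eq_Gamma}, which gives the last inequality of the theorem.

\emph{2) Lower bound.} Let $\{\mb{P}_k\}$ attain \eqref{eq_dual}, and put $c_k=\mb{h}_k^\dagger\mb{P}_k\mb{h}_k$. Thus $\sum_kc_k=\Gamma$. Using only the indices with $c_k>0$, let $\mb{W}$ have columns $\sqrt{c_k/\Gamma}\,\mb{h}_k$, and let $\mb{X}$ have columns $\mb{x}_k=\mb{P}_k\mb{h}_k/\sqrt{c_k}$.

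By Cauchy--Schwarz, $\mb{x}_k\mb{x}_k^\dagger\preceq\mb{P}_k$, so $\|\mb{X}\|\le1$. Let $\mu_1\ge\dots\ge\mu_L$ be the eigenvalues of $\mb{W}\mb{W}^\dagger$. Then
\begin{align}\label{eq_nuclear}
\sum_j\sqrt{\mu_j}=\|\mb{W}\|_1\ge\Tr\mb{X}^\dagger\mb{W}=\sqrt\Gamma .
\end{align}

Let $q$ be the rank of $\mb{H}$, so that $\mu_j=0$ for $j>q$. In Lemma~\ref{lem_innerL}, choose each $k_i$ in turn to maximize $t_i$, as in QR factorization with column pivoting. Let $\mb{Q}_i$ project onto the orthogonal complement of $\mb{h}_{k_1},\dots,\mb{h}_{k_{i-1}}$. It has rank $L-i+1$. A maximum is at least a weighted average, so
\begin{align*}
t_i=\max_k\mb{h}_k^\dagger\mb{Q}_i\mb{h}_k\ge\Tr\mb{Q}_i\mb{W}\mb{W}^\dagger\ge\sum_{j\ge i}\mu_j .
\end{align*}
Sum over $i\le q$, and use Cauchy--Schwarz and \eqref{eq_nuclear}:
\begin{align*}
\Cs\ge\sum_it_i\ge\sum_jj\mu_j\ge\frac{\big(\sum_j\sqrt{\mu_j}\big)^2}{\sum_{j\le L}1/j}\ge\frac{\Gamma}{1+\ln L}.
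\end{align*}

\section{Proof of Claim \ref{claim_merge}}\label{app_merge}
Let $\mcal{T}_J$ be the following local operation on each of $y$ and $r$: test whether the mode has more than $J$ photons, and if so replace it by the vacuum. As $J\to\infty$, $\mcal{T}_J(\omega)\to\omega$ in trace norm, and the mean photon numbers do not increase. Entropy is trace-norm continuous on states of finitely many modes with bounded mean photon number \cite{Winter}. We can therefore fix $J$ so that $\|\mcal{T}_J(\omega)-\omega\|_1\le\delta/2$ and $H(r)-H(ry)>E$ in the state $\mcal{T}_J(\omega)$.

After $\mcal{T}_J$, the systems $y$ and $r$ have fixed finite dimension. By continuity there is $\delta'\le\delta/2$ such that $H(r)-H(ry)>E$ also holds in $\omega'':=\mcal{T}_J(\omega')$ whenever $\|\omega'-\omega\|_1\le\delta'$. Moreover, $\|\omega''-\omega\|_1\le\delta'+\delta/2\le\delta$. The parties apply $\mcal{T}_J$ to every copy and then run finite-dimensional state merging on $\omega''^{\otimes n}$.

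\end{document}
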